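\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[The suspension splitting of a 4-manifold]{A short proof of the suspension splitting of a $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57N65, 55P40, Secondary 55P15.}
\keywords{four-manifold, suspension, Moore space, lens space}

\begin{abstract}
Let $M$ be a closed, connected, orientable smooth $4$-manifold whose first homology group
has no element of order two. So and Theriault showed that $\Sigma M$ is homotopy equivalent
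to a wedge of spheres, Moore spaces and at most one copy of $\Sigma\CP^{2}$. We give a short
and elementary proof of their theorem, and of its extension to $CW$-complexes, by constructing
a map from $\Sigma M$ to each summand and adding these maps together.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable smooth manifold of dimension $4$ such that
$H_{1}(M;\Z)$ has no element of order two. Poincar\'{e} Duality and the Universal Coefficient
Theorem give integers $m,n,d\geq 0$ and odd prime powers $b_{1},\ldots,b_{n}$ for which the
homology of $M$ is:
\begin{equation}
\label{manifoldhlgy}
\begin{array}{c|c}
i & H_{i}(M;\Z)\\
\hline
0,\,4 & \Z\\[1mm]
1 & \Z^{m}\oplus\bigoplus_{j=1}^{n}\Z/b_{j}\Z\\[2mm]
2 & \Z^{d}\oplus\bigoplus_{j=1}^{n}\Z/b_{j}\Z\\[2mm]
3 & \Z^{m}
\end{array}
\end{equation}
Write $P^{r}(b)=S^{r-1}\cup_{b}e^{r}$ for the $r$-dimensional mod-$b$ Moore space. The purpose
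of this paper is to give a short proof of the following theorem of So and
Theriault~\cite[Theorem 1.1]{ST}.

\begin{thm}
\label{main}
Let $M$ be a closed, connected, orientable smooth $4$-manifold with no $2$-torsion in
$H_{1}(M;\Z)$, and write its homology as in~(\ref{manifoldhlgy}). Then
\[\Sigma M\simeq\bigg(\bigvee_{i=1}^{m}(S^{2}\vee S^{4})\bigg)\vee
   \bigg(\bigvee_{j=1}^{n}(P^{3}(b_{j})\vee P^{4}(b_{j}))\bigg)\vee
   \bigg(\bigvee_{k=1}^{d}S^{3}\bigg)\vee S^{5}\]
when $M$ is Spin, and
\[\Sigma M\simeq\bigg(\bigvee_{i=1}^{m}(S^{2}\vee S^{4})\bigg)\vee
   \bigg(\bigvee_{j=1}^{n}(P^{3}(b_{j})\vee P^{4}(b_{j}))\bigg)\vee
   \bigg(\bigvee_{k=1}^{d-1}S^{3}\bigg)\vee\Sigma\CP^{2}\]
when $M$ is not Spin.
\end{thm}

We also recover the more general statement \cite[Theorem 5.9]{ST} for $4$-dimensional
$CW$-complexes with a single $4$-cell (see Theorem~\ref{CWcase}). Applications to generalized
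cohomology theories, current groups and gauge groups can be found in~\cite[Section 6]{ST}.

The proof in~\cite{ST} builds $\Sigma M$ from a homology decomposition and identifies the
attaching maps one stage at a time. Its main difficulty is that these are unstable maps into
wedges of $3$-dimensional Moore spaces. They are handled using the Hilton-Milnor Theorem,
Neisendorfer's results on loop space decompositions and mod-$p^{r}$ Hopf invariants, and a
series of cup product tests for null homotopies. Homology decompositions are also the basis of
Li's extension of the theorem to manifolds with $2$-torsion~\cite{Li}, and of the splittings in
dimension~$5$ by Li and Zhu~\cite{LZ} and by Amelotte, Cutler and So~\cite{ACS}.

We work instead with maps out of $\Sigma M$. Such maps can be added, so it is enough to map to
each proposed summand separately, with the correct effect in homology. The maps come from
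cohomology classes, by cellular approximation in Eilenberg-MacLane spaces. In particular, the
torsion in $H_{1}(M;\Z)$ is treated by mapping $M$ to the $4$-skeleton $L$ of an infinite lens
space, where complex conjugation produces a retraction $\Sigma L\to P^{3}(b)$. No homotopy group
of a wedge or of $P^{3}(b)$ has to be computed, and no Whitehead products, homology
decompositions or localizations appear. The deepest homotopy group quoted is
$\pi_{4}(S^{3})\cong\Z/2\Z$.

The individual ideas have earlier sources. Adding maps out of a suspension is a standard
device, and is used at intermediate steps in~\cite[Lemmas 5.1 and 5.6]{ST}. The argument closest
to ours is that of Huang~\cite[Section 2]{Hu}, who lifts cohomology classes to spheres and Moore
spaces and adds the lifts to split suspensions at large primes. For a general $M$ as above, his
result splits $\Sigma^{2}M$ after localizing away from $2$. The retraction of $\Sigma L$ is a
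low-dimensional form of Holzsager's splitting~\cite{Ho}, and our proof of it adapts the mapping
telescope argument in~\cite[Section 4.I]{Ha}. The role of $Sq^{2}$ as the obstruction to mapping
to a sphere goes back to Steenrod~\cite{St}. The contribution here is to show that these ideas
together give the integral splitting after a single suspension. Everything needed from them is
proved below.

\section{Preliminaries on Moore spaces and lens spaces}
\label{sec:prelim}

This section establishes one property of $P^{4}(b)$ and one of $P^{3}(b)$, where $b\geq 3$ is an
odd integer.

Throughout the paper, spaces are connected $CW$-complexes, maps are pointed, and homology is
integral. We identify $H_{r+1}(\Sigma X)$ with $H_{r}(X)$ for $r\geq 1$. The group operation in
$[\Sigma X,Y]$ is written additively, although it need not be commutative, and it satisfies
$(f+g)_{\ast}=f_{\ast}+g_{\ast}$ in reduced homology. The Hopf map $\eta\colon S^{3}\to S^{2}$
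generates $\pi_{3}(S^{2})$ and has mapping cone $\CP^{2}$, and $\Sigma\eta$ generates
$\pi_{4}(S^{3})\cong\Z/2\Z$. By Whitehead's Theorem we mean that a homology isomorphism between
simply-connected $CW$-complexes is a homotopy equivalence. These facts can all be found
in~\cite{Ha}.

The first property is well known.

\begin{lemma}
\label{pi4}
If $b$ is odd then $\pi_{4}(P^{4}(b))=0$.
\end{lemma}

\begin{proof}
Let $i\colon S^{3}\to P^{4}(b)$ be the inclusion. In the exact sequence
\[\pi_{4}(S^{3})\overset{i_{\ast}}{\longrightarrow}\pi_{4}(P^{4}(b))\longrightarrow
   \pi_{4}(P^{4}(b),S^{3})\overset{\partial}{\longrightarrow}\pi_{3}(S^{3}),\]
the Hurewicz Theorem identifies $\partial$ with multiplication by $b$ on $\Z$. So $i_{\ast}$ is
onto and $\pi_{4}(P^{4}(b))$ is generated by $i\circ\Sigma\eta$. Let $\underline{b}$ be the
degree $b$ map on $S^{3}$. As $\Sigma\eta$ is a suspension and has order two,
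$\underline{b}\circ\Sigma\eta\simeq b\cdot\Sigma\eta\simeq\Sigma\eta$. Hence
$i\circ\Sigma\eta\simeq i\circ\underline{b}\circ\Sigma\eta$, which is null homotopic because
$i\circ\underline{b}$ is.
\end{proof}

Let $D^{4}$ be the unit ball in $\C^{2}$. The $b^{th}$ roots of unity act freely on its boundary
$S^{3}$ by scalar multiplication. Let $p\colon S^{3}\to\Lambda$ be the covering map onto the
quotient lens space, and define
\[L=\Lambda\cup_{p}D^{4}.\]
The usual $CW$-structure on $\Lambda$ has one cell in each dimension up to $3$. Its basepoint is
$p(1,0)$, its $1$-skeleton is the circle $p(S^{1}\times\{0\})$, and its $2$-skeleton is
$P^{2}(b)$ \cite[Example 2.43]{Ha}. Since $p$ has degree $b$, the cellular chain complex of $L$ is
\[\Z\overset{b}{\longrightarrow}\Z\overset{0}{\longrightarrow}\Z
   \overset{b}{\longrightarrow}\Z\overset{0}{\longrightarrow}\Z.\]
So the only nonzero reduced homology groups of $L$ are $H_{1}(L)\cong\Z/b\Z$, generated by the
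circle, and $H_{3}(L)\cong\Z/b\Z$, generated by the fundamental class of $\Lambda$. Also, $p$ is
the universal covering of $\Lambda$, so $\pi_{1}(\Lambda)\cong\Z/b\Z$, $\pi_{2}(\Lambda)=0$ and
$p$ generates $\pi_{3}(\Lambda)$. Attaching a $4$-cell by $p$ therefore gives
\begin{equation}
\label{piL}
\pi_{1}(L)\cong\Z/b\Z\qquad\mbox{and}\qquad\pi_{2}(L)=\pi_{3}(L)=0.
\end{equation}

\begin{lemma}
\label{lens}
If $b$ is odd then there is a map $\rho\colon\Sigma L\to P^{3}(b)$ inducing an isomorphism
on~$H_{2}$.
\end{lemma}

\begin{proof}
Complex conjugation $(z_{1},z_{2})\mapsto(\bar{z}_{1},\bar{z}_{2})$ on $D^{4}$ sends fibres of
$p$ to fibres of $p$, so it induces a pointed map $\tau\colon L\to L$. This reflects the
$1$-skeleton, so $\tau_{\ast}=-1$ on $H_{1}(L)$. On $S^{3}$ conjugation is a product of two
reflections, so it preserves the orientation of $S^{3}$ and hence that of $\Lambda$. Thus
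$\tau_{\ast}=1$ on $H_{3}(L)$.

Let $e\colon\Sigma L\to\Sigma L$ be a cellular map representing $\mathrm{id}-\Sigma\tau$. Then
$e_{\ast}$ is zero on $H_{4}(\Sigma L)$. On $H_{2}(\Sigma L)\cong\Z/b\Z$ it is multiplication by
$2$, which is an isomorphism as $b$ is odd. Let $T$ be the mapping telescope of
\[\Sigma L\overset{e}{\longrightarrow}\Sigma L\overset{e}{\longrightarrow}\Sigma L
   \overset{e}{\longrightarrow}\cdots\]
and let $t\colon\Sigma L\to T$ be the inclusion of the first term. The homotopy and homology
groups of $T$ are the direct limits of those of the sequence. So $T$ is simply-connected, its
reduced homology is concentrated in degree $2$, and $t$ induces an isomorphism on $H_{2}$. By
Whitehead's Theorem the composite
\[h\colon P^{3}(b)=\Sigma P^{2}(b)\hookrightarrow\Sigma L\overset{t}{\longrightarrow}T\]
is a homotopy equivalence. Take $\rho=h^{-1}\circ t$.
\end{proof}

\section{Realizing homomorphisms by maps}
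\label{sec:maps}

In this section we construct maps from the suspension of a $4$-dimensional complex to spheres,
Moore spaces and $\Sigma\CP^{2}$ which have a prescribed effect in homology. They all come from
the following standard lemma.

\begin{lemma}
\label{realize}
Let $1\leq r<N$. Let $Y$ be an $(r-1)$-connected $CW$-complex such that $\pi_{r}(Y)$ is abelian
and $\pi_{i}(Y)=0$ for $r<i<N$. If $Z$ is a $CW$-complex of dimension at most $N$, then every
homomorphism $\phi\colon H_{r}(Z)\to H_{r}(Y)$ is induced by a cellular map $Z\to Y$.
\end{lemma}

\begin{proof}
Let $A=H_{r}(Y)\cong\pi_{r}(Y)$. Kill the homotopy groups of $Y$ in degrees at least $N$ by
attaching cells of dimension at least $N+1$. The result is an Eilenberg-MacLane space $K(A,r)$,
and the inclusion $Y\to K(A,r)$ is an isomorphism on $H_{r}$. By the Universal Coefficient
Theorem,
\[[Z,K(A,r)]\cong H^{r}(Z;A)\longrightarrow\Hom(H_{r}(Z),A)\]
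is onto, so some map $Z\to K(A,r)$ induces $\phi$. A cellular approximation to this map has image
in the $N$-skeleton of $K(A,r)$, which lies in $Y$.
\end{proof}

\begin{prop}
\label{unobstructed}
Let $X$ be a $CW$-complex of dimension at most $4$ and let $b\geq 3$ be odd. If $(Y,r)$ is one of
\[(S^{2},2),\qquad (P^{3}(b),2),\qquad (P^{4}(b),3),\qquad (S^{4},4),\]
then every homomorphism $\phi\colon H_{r}(\Sigma X)\to H_{r}(Y)$ is induced by a map
$\Sigma X\to Y$.
\end{prop}

\begin{proof}
For $S^{2}$ and $S^{4}$, use Lemma~\ref{realize} with $N=4$ to realize $\phi$ by a map
$X\to S^{1}$ or $X\to S^{3}$ respectively, and suspend.

For $P^{3}(b)$, let $\rho$ be the map in Lemma~\ref{lens} and regard $\rho_{\ast}^{-1}\circ\phi$
as a homomorphism $H_{1}(X)\to H_{1}(L)$. By~(\ref{piL}) and Lemma~\ref{realize} with $N=4$, it
is induced by a map $f\colon X\to L$. Then $\rho\circ\Sigma f$ induces $\phi$.

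For $P^{4}(b)$, Lemma~\ref{pi4} shows that Lemma~\ref{realize} applies directly with
$Z=\Sigma X$ and $N=5$.
\end{proof}

For maps to $S^{3}$ there is an obstruction. Suppose now that $X=X_{3}\cup_{\alpha}e^{4}$ has a
single $4$-cell, attached to its $3$-skeleton by $\alpha\colon S^{3}\to X_{3}$. Suppose also that
$H_{4}(X)\cong\Z$ and that $H_{1}(X)$ is finitely generated with no $2$-torsion. The $4$-cell is
then a cycle, representing a generator $[X]$ of $H_{4}(X)$. Since $\Ext(H_{1}(X),\Z/2\Z)=0$,
evaluation is an isomorphism
\begin{equation}
\label{uct}
H^{2}(X;\Z/2\Z)\cong\Hom(H_{2}(X),\Z/2\Z).
\end{equation}
For a homomorphism $\phi\colon H_{2}(X)\to\Z$, let $\bar{\phi}\in H^{2}(X;\Z/2\Z)$ be the class
corresponding to its mod-$2$ reduction, and define
\[w(\phi)=\langle\bar{\phi}\cup\bar{\phi},[X]\rangle\in\Z/2\Z.\]
Squaring is additive mod $2$, so $w(\phi+\phi')=w(\phi)+w(\phi')$.

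\begin{prop}
\label{obstructed}
Let $X$ be as above and let $\phi\colon H_{2}(X)\to\Z$ be a homomorphism.
\begin{itemize}
\item[(a)] If $w(\phi)=0$ then there is a map $\Sigma X\to S^{3}$ inducing $\phi$ on $H_{3}$.
\item[(b)] If $w(\phi)=1$ then there is a map $\Sigma X\to\Sigma\CP^{2}$ inducing $\phi$ on
$H_{3}$ and an isomorphism on $H_{5}$.
\end{itemize}
\end{prop}

\begin{proof}
As $\eta$ generates $\pi_{3}(S^{2})$, we have $\pi_{3}(\CP^{2})=0$. So Lemma~\ref{realize} gives
a cellular map $f\colon X\to\CP^{2}$ inducing $\phi$ on $H_{2}$. Define $k\in\Z$ by
$f_{\ast}[X]=k[\CP^{2}]$. If $u$ generates $H^{2}(\CP^{2};\Z/2\Z)$ then $f^{\ast}u=\bar{\phi}$
by~(\ref{uct}), and so
\[w(\phi)=\langle u\cup u,f_{\ast}[X]\rangle\equiv k\pmod{2}.\]

Being cellular, $f$ restricts to a map $g\colon X_{3}\to S^{2}$. Compose $f$ with the
characteristic map of the $4$-cell of $X$. By the Hurewicz isomorphism
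$\pi_{4}(\CP^{2},S^{2})\cong H_{4}(\CP^{2},S^{2})$, the result represents $k$ times the
characteristic map of the $4$-cell of $\CP^{2}$. Taking boundaries gives
$g\circ\alpha=k\cdot\eta$ in $\pi_{3}(S^{2})$. Therefore
\[\Sigma g\circ\Sigma\alpha=k\cdot\Sigma\eta=w(\phi)\cdot\Sigma\eta\qquad
   \mbox{in $\pi_{4}(S^{3})\cong\Z/2\Z$}.\]

Now $\Sigma X$ is the mapping cone of $\Sigma\alpha$. If $w(\phi)=0$ then $\Sigma g$ extends to a
map $\Sigma X\to S^{3}$. If $w(\phi)=1$ then a homotopy
$\Sigma g\circ\Sigma\alpha\simeq\Sigma\eta$ extends $\Sigma g$ to a map of mapping cones
$\Sigma X\to\Sigma\CP^{2}$ which has degree one on the top cell, and hence is an isomorphism on
$H_{5}$. In both cases the extension induces $\phi$ on $H_{3}$, since $g$ induces $\phi$ on
$H_{2}(X_{3})=H_{2}(X)$.
\end{proof}

\section{The homotopy decomposition of $\Sigma M$}
\label{sec:decomp}

In this section the maps of Section~\ref{sec:maps} are added together. Let $X$ be a connected
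$4$-dimensional $CW$-complex with a single $4$-cell, whose homology is:
\begin{equation}
\label{CWhlgy}
\begin{array}{c|c}
i & H_{i}(X)\\
\hline
0,\,4 & \Z\\[1mm]
1 & \Z^{\ell}\oplus\bigoplus_{j=1}^{n}\Z/b_{j}\Z\\[2mm]
2 & \Z^{d}\oplus\bigoplus_{j=1}^{n'}\Z/c_{j}\Z\\[2mm]
3 & \Z^{m}
\end{array}
\end{equation}
where the $b_{j}$ and $c_{j}$ are odd prime powers. Let
\[V=\bigg(\bigvee_{i=1}^{\ell}S^{2}\bigg)\vee\bigg(\bigvee_{j=1}^{n}P^{3}(b_{j})\bigg)\vee
   \bigg(\bigvee_{j=1}^{n'}P^{4}(c_{j})\bigg)\vee\bigg(\bigvee_{i=1}^{m}S^{4}\bigg).\]

\begin{thm}
\label{CWcase}
With $X$ and $V$ as above,
\[\Sigma X\simeq
\begin{cases}
V\vee\big(\bigvee_{k=1}^{d}S^{3}\big)\vee S^{5}
   & \mbox{if $Sq^{2}=0$ on $H^{\ast}(X;\Z/2\Z)$},\\[2mm]
V\vee\big(\bigvee_{k=1}^{d-1}S^{3}\big)\vee\Sigma\CP^{2}
   & \mbox{otherwise}.
\end{cases}\]
\end{thm}

\begin{proof}
Fix direct sum decompositions as in~(\ref{CWhlgy}), and refer to the projections of
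$\widetilde{H}_{\ast}(\Sigma X)$ onto its cyclic summands as \emph{coordinates}. Let
$\phi_{1},\ldots,\phi_{d}\colon H_{2}(X)\to\Z$ be the coordinates belonging to $\Z^{d}$. Apart
from these and the coordinate on $H_{4}(X)$, the coordinates correspond to the wedge summands of
$V$. By Proposition~\ref{unobstructed}, each of them is induced by a map from $\Sigma X$ to the
corresponding summand.

Consider the remaining coordinates. The operation $Sq^{2}$ vanishes on classes of degree less
than $2$ by instability, and on classes of degree greater than $2$ because $X$ is
$4$-dimensional. In degree $2$ it is the cup square. As each $c_{j}$ is odd, (\ref{uct}) shows
that $\bar{\phi}_{1},\ldots,\bar{\phi}_{d}$ is a basis for $H^{2}(X;\Z/2\Z)$. Also, evaluation on
$[X]$ is an isomorphism $H^{4}(X;\Z/2\Z)\cong\Z/2\Z$. Hence $Sq^{2}=0$ if and only if
$w(\phi_{k})=0$ for all $k$.

If $Sq^{2}=0$ then each $\phi_{k}$ is induced by a map $\Sigma X\to S^{3}$, by
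Proposition~\ref{obstructed}~(a). The pinch map $\Sigma X\to S^{5}$ to the top cell induces an
isomorphism on $H_{5}$.

If $Sq^{2}\neq 0$, reorder so that $w(\phi_{d})=1$, and replace $\phi_{k}$ by
$\phi_{k}+\phi_{d}$ for each $k<d$ with $w(\phi_{k})=1$. This changes the decomposition of
$H_{2}(X)$ by an automorphism of $\Z^{d}$, leaves the other coordinates as they were, and arranges
that $w(\phi_{k})=0$ for all $k<d$. By Proposition~\ref{obstructed}, there are maps
$\Sigma X\to S^{3}$ inducing $\phi_{1},\ldots,\phi_{d-1}$, and a map $\Sigma X\to\Sigma\CP^{2}$
inducing $\phi_{d}$ on $H_{3}$ and an isomorphism on $H_{5}$.

In either case, write the asserted wedge as $\bigvee_{s}Y_{s}$, let $f_{s}\colon\Sigma X\to Y_{s}$
be the map just constructed, and let $\iota_{s}$ be the inclusion of $Y_{s}$ into the wedge. Form
the sum, in any order,
\[F=\sum_{s}\iota_{s}\circ f_{s}\colon\Sigma X\longrightarrow\bigvee_{s}Y_{s}.\]
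The components of
$F_{\ast}\colon\widetilde{H}_{\ast}(\Sigma X)\to\bigoplus_{s}\widetilde{H}_{\ast}(Y_{s})$ are the
homomorphisms $(f_{s})_{\ast}$. So in degrees $2$, $3$ and $4$ they are exactly the coordinates,
each occurring once, and in degree $5$ there is a single component, which is an isomorphism. Thus
$F_{\ast}$ is an isomorphism. Both spaces are simply-connected, so $F$ is a homotopy equivalence
by Whitehead's Theorem.
\end{proof}

It remains to specialize to manifolds.

\begin{proof}[Proof of Theorem~\ref{main}]
A closed, connected smooth manifold has a Morse function with a single local maximum, so $M$ is
homotopy equivalent to a $4$-dimensional $CW$-complex with a single $4$-cell.
By~(\ref{manifoldhlgy}), Theorem~\ref{CWcase} applies with $\ell=m$, $n'=n$ and $c_{j}=b_{j}$.

Wu's formula~\cite[Section 11]{MS} states that $Sq^{2}x=(w_{2}(M)+w_{1}(M)^{2})\cup x$ for all
$x\in H^{2}(M;\Z/2\Z)$. Here $w_{1}(M)=0$ since $M$ is orientable, and the cup product pairing on
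$H^{2}(M;\Z/2\Z)$ is nondegenerate by Poincar\'{e} Duality. So $Sq^{2}=0$ if and only if
$w_{2}(M)=0$, that is, if and only if $M$ is Spin. The two cases of Theorem~\ref{CWcase} are
therefore the two cases of Theorem~\ref{main}.
\end{proof}

\end{document}
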